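\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Nonlinear factors of linear operators\\ and their return sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every weakly mixing map on a Polish space is a generic factor of an invertible operator on Hilbert space, and that the operator can be chosen with the same families of return sets, of all orders, as the map. Without the requirement on return sets, the operator can act on any separable infinite-dimensional Banach space. We also characterize the generic factors of chaotic operators. In particular, a Devaney chaotic map is such a factor exactly when all its powers are transitive. As an application we determine all Furstenberg families $\F$ for which linear chaos implies $\F$-transitivity.
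\end{abstract}

\section{Introduction}

In what follows a \emph{system} $(Y,S)$ consists of a Polish space $Y$ with at least two points and a continuous map $S:Y\to Y$. We write $\UU(Y)$ for the collection of non-empty open subsets of $Y$, and $\Z_+=\{0,1,2,\dots\}$. Operators are linear and continuous, and the scalars may be real or complex. The \emph{return sets} of $S$ are
\[
N_S(U,V)=\{n\in\Z_+: U\cap S^{-n}V\neq\emptyset\},\qquad U,V\in\UU(Y).
\]
The map $S$ is \emph{transitive} if they are all infinite, \emph{totally transitive} if every power $S^q$, $q\geq1$, is transitive, \emph{weakly mixing} if $S\times S$ is transitive, and \emph{chaotic} if it is transitive and has a dense set of periodic points. On a separable Fr\'echet space the transitive operators are the hypercyclic ones, and the weakly mixing operators are those satisfying the Hypercyclicity Criterion \cite{BePe}. Our general reference is \cite{GrPe}.

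Let $\F$ be a \emph{family}, that is, a non-empty collection of infinite subsets of $\Z_+$ closed under taking supersets. Then $S$ is \emph{$\F$-transitive} if all its return sets belong to $\F$. B\`es, Menet, Peris and Puig \cite{BMPP} arranged the hypercyclic operators in a hierarchy by means of this notion, and they separated its levels with weighted shifts. Li, Liao and Ruan \cite{LLR} later used shifts to describe the sets that occur as return sets of weakly mixing $\F$-transitive operators. We will consider return sets of higher order as well.

\begin{definition}
For $U_1,\dots,U_k\in\UU(Y)$ let
\[
M_S(U_1,\dots,U_k)=\{(n_1,\dots,n_k)\in\Z_+^k: S^{-n_1}U_1\cap\dots\cap S^{-n_k}U_k\neq\emptyset\},
\]
and let $\MM_S^k$ be the collection of subsets of $\Z_+^k$ containing a set of this form. For $k\geq2$, the map $S$ is \emph{$k$-mixing} if each member of $\MM^k_S$ contains all tuples whose entries are sufficiently far apart. It is \emph{$\infty$-mixing} if it is $k$-mixing for every $k$.
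\end{definition}

Thus $2$-mixing is ordinary mixing, $\MM_S^2$ decides for which families $S$ is $\F$-transitive, and the whole sequence $(\MM_S^k)_k$ decides which tuples of powers of $S$ are disjoint transitive or disjoint mixing.

Weighted shifts do not detect these finer distinctions. On $\ell^p$ a mixing shift is $\infty$-mixing, and a chaotic shift is mixing and frequently hypercyclic. Counterexamples have therefore required special constructions. This is the case for the chaotic non-mixing operator of Badea and Grivaux \cite{BaGr}, for the mixing operators that are not $3$-mixing of B\`es, Martin, Peris and Shkarin \cite{BMPS} and of Puig \cite{Pu}, and for the chaotic operators that are not upper frequently hypercyclic of Menet \cite{Me} and of Grivaux, Matheron and Menet \cite{GMM}. Subshifts with the same features are easy to write down. On the other hand, linearity does restrict return sets. By Ansari's theorem \cite{An} a hypercyclic operator is totally transitive, and by a theorem of Shkarin \cite{Sh} its product with any minimal rotation of a compact group is transitive. So one would like to know which nonlinear behaviour operators can reproduce.

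The known universality theorems place a nonlinear system \emph{inside} a linear one. Feldman \cite{Fe} found an operator on Hilbert space which contains every compact system as a subsystem, and Glasner and Weiss \cite{GlWe} found one which models every aperiodic ergodic transformation. Since a single operator serves for all systems, its return sets retain nothing of any of them. Linearization in Lipschitz-free spaces \cite{MuPe,CEMP} is an embedding too. In order to pass the \emph{restrictions} of a system to an operator, we realize the system as a quotient.

\begin{definition}\label{def:factor}
A system $(Y,S)$ is a \emph{generic factor} of a system $(X,T)$ if there are a dense $G_\delta$ set $X_0\subset X$ with $T(X_0)\subset X_0$ and a continuous map $\pi:X_0\to Y$ with dense range such that $\pi\circ T=S\circ\pi$ on $X_0$. We say that $\pi$ \emph{preserves category} if preimages of meagre sets are meagre.
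\end{definition}

This is the point of view of generic dynamics \cite{SWW}, where meagre sets are neglected. Our main results are the following.
\begin{itemize}
\item \emph{Every weakly mixing system $S$ is a generic factor of an invertible operator $T$ on $\ell^2$ with $\MM_T^k=\MM_S^k$ for all $k\geq 2$} (Theorem~\ref{thm:A}). Hence, among weakly mixing systems, the linear and the nonlinear hierarchies of transitivity coincide in all orders.
\item \emph{A chaotic system is a generic factor of a chaotic operator if and only if it is totally transitive}, so that Ansari's theorem is the only obstruction. More generally, we characterize all generic factors of chaotic operators, and of chaotic $k$-mixing operators (Theorem~\ref{thm:B}).
\item \emph{On every separable infinite-dimensional Banach space, the generic factors of the operators satisfying the Hypercyclicity Criterion are exactly the weakly mixing systems} (Theorem~\ref{thm:C}).
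\end{itemize}

The operators are limits of triangular extensions with very small off-diagonal terms, a feature they share with those of \cite{Me,GMM}. Each extension is similar to a direct sum, in the spirit of approximation by conjugation \cite{AnKa}. The new ingredient is Proposition~\ref{prop:key}. It creates orbits that visit given targets along all tuples of times in a prescribed infinite set, and it prevents linear combinations of these orbits from producing essentially different visits.

Section~\ref{sec:models} reduces the construction of a factor map to an inductive procedure. The three theorems are proved in Sections~\ref{sec:wm}, \ref{sec:chaos} and~\ref{sec:banach}. In Section~\ref{sec:appl} we apply them to subshifts. We show that chaos implies $\F$-transitivity precisely when $\F$ contains the traces on $\Z_+$ of all dense open sets of the profinite topology. In particular, the question in \cite{BMPP} whether reiteratively hypercyclic operators are $\Delta^*$- or $\mathcal{IP}^*$-transitive has a negative answer. We also recover the counterexamples listed above in a few lines each. We end with some open questions.

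\section{Generic factors and models}\label{sec:models}

We begin with two elementary facts about return sets.

\begin{lemma}\label{lem:down}
Let $(Y,S)$ be a generic factor of $(X,T)$. To each $U\in\UU(Y)$ one can assign $\widehat U\in\UU(X)$ so that
\[
M_T(\widehat U_1,\dots,\widehat U_k)\subset M_S(U_1,\dots,U_k)
\]
for all $k$ and all $U_1,\dots,U_k$. In particular $N_T(\widehat U,\widehat V)\subset N_S(U,V)$ and $\MM_S^k\subset\MM_T^k$.
\end{lemma}

\begin{proof}
Take an open set $\widehat U$ with $\widehat U\cap X_0=\pi^{-1}(U)$. It is non-empty since $\pi$ has dense range. If the open set $\bigcap_jT^{-n_j}\widehat U_j$ is non-empty, it contains some $x\in X_0$, and then $\pi(x)\in\bigcap_jS^{-n_j}U_j$.
\end{proof}

\begin{lemma}\label{lem:filter}
If $S$ is weakly mixing and $k\geq2$, then $\MM^k_S$ is a filter. For every $D$, the tuples whose entries are more than $D$ apart form a member of $\MM_S^k$.
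\end{lemma}

\begin{proof}
By transitivity $\emptyset\notin\MM_S^k$. By Furstenberg's theorem \cite{Fu} the $k$-fold product of $S$ is transitive. So, given $U_j,V_j\in\UU(Y)$, there is $m$ such that all the sets $O_j=U_j\cap S^{-m}V_j$ are non-empty. Then $M_S(O_1,\dots,O_k)$ lies in both $M_S(U_1,\dots,U_k)$ and $M_S(V_1,\dots,V_k)$.

Since $Y$ has two points, for each $d\geq0$ there are $U,V\in\UU(Y)$ with $U\cap S^{-d}V=\emptyset$. Putting $U$ in position $i$, $V$ in position $j$ and $Y$ elsewhere, we get a member of $\MM_S^k$ on which $n_j-n_i\neq d$. It remains to intersect finitely many of these.
\end{proof}

For the rest of this section $(Y,S)$ is a transitive system, and we fix a complete metric on $Y$. A \emph{pattern} is a set $P$ of pairs $(n,U)\in\Z\times\UU(Y)$. The integers $n$ that occur are its \emph{times}, and $P+m=\{(n+m,U):(n,U)\in P\}$. A finite pattern is \emph{admissible} if
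\[
\bigcap_{(n,U)\in P}S^{-(n+t)}U\neq\emptyset,
\]
where $t$ is any integer making all $n+t$ non-negative. The choice of $t$ does not matter because $S$ has dense range. An arbitrary pattern is admissible if all its finite subsets are. Subsets and translates of admissible patterns are admissible.

\begin{lemma}\label{lem:factor}
Let $T$ be an invertible operator on a separable Banach space $X$. Let $p_i\in B_i\in\UU(X)$ and $U_i\in\UU(Y)$, $i\in\N$, satisfy:
\begin{enumerate}
\item[(a)] for every $x\in X$ the pattern $\{(n,U_i):T^nx\in B_i\}$ is admissible;
\item[(b)] for every $\eps>0$ the set $\{p_i:\diam U_i<\eps\}$ is dense in $X$;
\item[(c)] every $U\in\UU(Y)$ contains some $U_i$.
\end{enumerate}
Then $S$ is a generic factor of $T$. The factor map preserves category if, in addition,
\begin{enumerate}
\item[(d)] $p_i$ is in the closure of $\{p_j:U_j\subset U\}$ whenever $U\in\UU(Y)$ and $U\subset U_i$.
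\end{enumerate}
\end{lemma}

\begin{proof}
By (b) the open sets $O_r=\bigcup\{B_i:\diam U_i<1/r\}$ are dense, so $X_0=\bigcap_{n\in\Z}\bigcap_{r\geq1}T^nO_r$ is an invariant dense $G_\delta$ set. Let $x\in X_0$. The closed sets $\overline{U_i}$ with $x\in B_i$ have the finite intersection property by (a), and some of them have arbitrarily small diameter. Hence they have exactly one common point, which we call $\pi(x)$. We have $\pi(B_i\cap X_0)\subset\overline{U_i}$. Therefore $\pi$ is continuous, and it has dense range by (c).

Given $x\in X_0$ and $\eps>0$, choose $i,j$ with $x\in B_i$, $Tx\in B_j$ and $U_i,U_j$ of diameter less than $\eps$. By (a) there is $y\in U_i\cap S^{-1}U_j$. Then $y$ is within $\eps$ of $\pi(x)$ and $Sy$ is within $\eps$ of $\pi(Tx)$. Letting $\eps\to0$ gives $S\pi(x)=\pi(Tx)$.

Assume (d), let $V\subset Y$ be open and dense, and let $O\in\UU(X)$. Choose $p_i\in O$, then $U\in\UU(Y)$ with $\overline U\subset U_i\cap V$, and then $j$ with $p_j\in O$ and $U_j\subset U$. The non-empty set $O\cap B_j\cap X_0$ is mapped into $V$. So $\pi^{-1}(V)$ is open and dense in $X_0$, and $\pi$ preserves category.
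\end{proof}

\begin{remark}
If $\pi$ preserves category, then its range is residual in $Y$. Indeed, the range is analytic, hence has the Baire property, and it is non-meagre in every non-empty open set.

Huang and Ye \cite{HY12} use the term generic factor for maps that are continuous on the set of \emph{all} transitive points. This cannot be required here. The hypercyclic vectors of an operator form a connected set \cite{GrPe}, so every such map into a subshift is constant.
\end{remark}

We will obtain the data of Lemma~\ref{lem:factor} by adding one ball at a time.

\begin{definition}
A \emph{model} consists of a separable Hilbert space $H$, an invertible operator $T$ on $H$ with $\|T^{\pm1}\|<2$, a finite list of \emph{marks} $(u_i,\rho_i,U_i)\in H\times(0,1)\times\UU(Y)$, and a \emph{margin} $\delta\in(0,1]$, subject to the following conditions.
\begin{enumerate}
\item[(M1)] $\rho_i+\delta\leq\min(1,\|u_i\|)$ for all $i$.
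\item[(M2)] For every $x\in H$ the pattern
\[
P(x)=\{(n,U_i):\|T^nx-u_i\|<\rho_i+\delta\}
\]
is admissible.
\item[(M3)] If $S$ is a homeomorphism, then $P(u_i)\cup\{(0,U)\}$ is admissible whenever $U\in\UU(Y)$ and $U\subset U_i$.
\end{enumerate}
An \emph{extension} of this model is a model on an orthogonal sum $H\oplus Z$ whose operator agrees with $T$ on $H$, whose marks include the old ones, and whose margin is at most $\delta$. Its patterns are denoted by $P'(x,z)$.
\end{definition}

By (M1) we have $P(0)=\emptyset$. When no mark is added, (M1) and (M3) are inherited automatically. The operators that we attach to a model will mostly have the following property.

\begin{definition}
Let $k\geq1$. An invertible operator $W$ on a Hilbert space $Z$ is \emph{$k$-escaping} if for all $\varphi\in Z^*$ and $\eps>0$ there is $\ell$ with the following property: if $n_0=0,n_1,\dots,n_k$ are integers more than $\ell$ apart and $\|W^{n_j}z\|\leq1$ for $0\leq j\leq k$, then $|\varphi(z)|<\eps$.
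\end{definition}

It suffices to check this for a set of functionals with dense span, and by homogeneity the bound $1$ may be replaced by any constant. The property is preserved by similarities and by finite direct sums, and it becomes weaker as $k$ grows. For example, the shift $W$ on the space of bilateral sequences with $\|z\|^2=\sum_j(3/2)^{2|j|}|z_j|^2<\infty$ is $1$-escaping, because $|z_j|\leq(2/3)^{|n|-|j|}\|W^nz\|$. It satisfies $\|W^{\pm1}\|=3/2$.

\begin{lemma}\label{lem:mark}
Let $(H,T)$ be a model and $\eps>0$. Let $v\in H$ and $U\in\UU(Y)$ be such that $P(v)\cup\{(0,U)\}$ is admissible. Let $W$ be a $1$-escaping operator on a separable Hilbert space $Z$ with $\|W^{\pm1}\|<2$, and let $e\in Z\setminus\{0\}$. Then there is an extension with operator $T\oplus W$ and exactly one new mark $(v+e,\rho,U')$, where $U'\subset U$ and $\diam U'<\eps$.
\end{lemma}

\begin{proof}
The escaping property, applied to $\langle\cdot,e\rangle$, gives $L\geq1$ such that
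\begin{equation}\label{eq:escape}
\|W^nz\|>1+\|e\|\quad\text{whenever }\|z-e\|<\|e\|/2\text{ and }|n|>L.
\end{equation}
In particular $e$ is not periodic. Choose $\rho>0$ with $2\rho<\min(1,\|e\|/2)$ and
\[
(2^{L+1}+2)\rho<\min\bigl(\delta,\min_{0<|n|\leq L}\|W^ne-e\|\bigr).
\]
The new margin will also be $\rho$. Let $P_0$ consist of $(0,U)$ and the pairs in $P(v)$ with time in $[-L,L]$. The open set $\Omega=\bigcap_{(n,V)\in P_0}S^{-(n+L)}V$ contains a point $y$. Let $U'\subset U$ be an open neighbourhood of $S^Ly$ of diameter less than $\eps$. If $S$ is a homeomorphism, we also take $U'\subset S^L(\Omega)$. Then $P_0\cup\{(0,U')\}$ is admissible.

Condition (M1) is clear. To check (M2), let $(x,z)\in H\oplus Z$. If its two-sided orbit stays at distance at least $2\rho$ from $v+e$, then $P'(x,z)\subset P(x)$. Otherwise we may assume, after passing to an iterate, that $\|x-v\|<2\rho$ and $\|z-e\|<2\rho$. By \eqref{eq:escape} all times of $P'(x,z)$ lie in $[-L,L]$. For $0<|n|\leq L$ we have $\|W^nz-e\|\geq\|W^ne-e\|-2^{L+1}\rho>2\rho$, so the new mark contributes only at time $0$. If an old mark $u_i$ contributes at time $n$, then
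\[
\|T^nv-u_i\|<2^{L+1}\rho+\rho_i+\rho<\rho_i+\delta.
\]
Hence $P'(x,z)\subset P_0\cup\{(0,U')\}$, which proves (M2).

This inclusion for $(x,z)=(v,e)$, together with $U'\subset S^L(\Omega)$, gives (M3) for the new mark. The orbit of an old $u_i$ stays in $H$, at distance at least $\|e\|$ from $v+e$. So $P'(u_i,0)\subset P(u_i)$, and (M3) persists for the old marks.
\end{proof}

\subsection{The inductive scheme}\label{sub:scheme}

Each of our operators comes from a sequence of models $(H_s,T_s)_{s\geq0}$, each extending the previous one. We start with $H_0=\{0\}$, no marks and margin $1$. We fix a countable base of $Y$ and, as soon as $H_s$ is defined, a countable dense set $H_s^0\subset H_s$. Each step performs one \emph{task}. The following tasks are performed by Lemma~\ref{lem:mark}, with the shift described above unless stated otherwise.
\begin{enumerate}
\item[(T1)] For $v\in H_s^0$ and $r\in\N$: add a mark, using $U=Y$, $\eps=1/r$ and $\|e\|<1/r$.
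\item[(T2)] For a basic set $U$: add a mark, using $v=0$.
\item[(T3)] If $S$ is a homeomorphism, for a mark $(u_i,\rho_i,U_i)$, a basic set $U\subset U_i$ and $r\in\N$: add a mark, using $v=u_i$ and $\|e\|<1/r$.
\end{enumerate}
Further tasks will be specified later. Each model gives rise to countably many tasks, and each of them can be performed in any later model. So a diagonal enumeration performs all of them.

The completion $H$ of $\bigcup_sH_s$ is isometric to $\ell^2$, and the operators $T_s$ extend to an invertible operator $T$ on $H$. Let $p_i=u_i$, and let $B_i$ be the open ball of centre $u_i$ and radius $\rho_i$. If $x\in H$ satisfies finitely many conditions of the form $T^nx\in B_i$, then so does some vector of $H_s$ for all large $s$. Thus (M2) gives condition (a) of Lemma~\ref{lem:factor}. The tasks (T1), (T2) and (T3) give (b), (c) and (d). We conclude that \emph{$S$ is a generic factor of $T$, and the factor map preserves category if $S$ is a homeomorphism.}

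\section{Weakly mixing systems}\label{sec:wm}

This section is devoted to our main result.

\begin{theorem}\label{thm:A}
Every weakly mixing system $(Y,S)$ is a generic factor of an invertible operator $T$ on $\ell^2$ such that $\MM_T^k=\MM_S^k$ for all $k\geq2$. In particular $T$ is weakly mixing, and for every family $\F$ it is $\F$-transitive if and only if $S$ is. If $S$ is a homeomorphism, the factor map can be chosen to preserve category.
\end{theorem}

Consider a model $(H,T)$ with marks $(u_i,\rho_i,U_i)$ and margin $\delta$, and let $L\in\N$. An \emph{$L$-block} is an admissible pattern made of pairs $(n,U_i)$ with $|n|\leq L$. There are finitely many $L$-blocks $P$, and each one determines a set
\[
\Omega(P)=\bigcap_{(n,U)\in P}S^{-(n+L)}U\in\UU(Y).
\]
A tuple $Q=(m_1,\dots,m_k)\in\Z^k$ is \emph{$L$-free} if $\bigcup_j(P_j+m_j)$ is admissible for all $L$-blocks $P_1,\dots,P_k$. This property is unaffected by permuting the entries or by adding the same integer to all of them. The $L$-free tuples in $\Z_+^k$ form the finite intersection
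\begin{equation}\label{eq:free}
\bigcap_{P_1,\dots,P_k}M_S(\Omega(P_1),\dots,\Omega(P_k)),
\end{equation}
which belongs to $\MM_S^k$ when $S$ is weakly mixing. We also write
\[
I_\ell(Q)=\{n\in\Z:|n-m_j|\leq\ell\text{ for some }j\}.
\]

Let $W$ be an invertible operator on a separable Hilbert space $Z$, and let $\Pi:Z\to H$ be an operator. We define $T'$ on $H\oplus Z$ by
\begin{equation}\label{eq:Tprime}
T'(x,z)=(Tx+(\Pi W-T\Pi)z,\,Wz).
\end{equation}
This operator extends $T$, and it is similar to $T\oplus W$ through the map $(x,z)\mapsto(x+\Pi z,z)$. For $n\in\Z$ we have
\begin{equation}\label{eq:orbit}
T'^{\,n}(x,z)=(x_n,W^nz),\qquad x_n=T^n(x-\Pi z)+\Pi W^nz.
\end{equation}
We keep the old marks and take $\delta/3$ as the new margin. Put
\[
\Theta(z)=\{n\in\Z:\|W^nz\|\leq1\}.
\]
If the mark $u_i$ contributes to $P'(x,z)$ at time $n$, then $\|x_n-u_i\|<\rho_i+\delta/3$ and, by (M1), $n\in\Theta(z)$.

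\begin{lemma}\label{lem:glue}
Given a model, $L\in\N$ and $\lambda<2$, there is $\eta>0$ such that the following hold whenever $\|W^{\pm1}\|\leq\lambda$ and $\|\Pi W-T\Pi\|<\eta$.
\begin{enumerate}
\item[(a)] $\|T'^{\,\pm1}\|<2$.
\item[(b)] For all $(x,z)\in H\oplus Z$ and $m\in\Z$, the pattern
\[
\{(n,U_i):n\in\Theta(z),\ |n-m|\leq L,\ \|x_n-u_i\|<\rho_i+2\delta/3\}
\]
is admissible.
\item[(c)] $P'(x,z)$ is admissible if $\|\Pi W^nz\|<\delta/3$ for all $n\in\Theta(z)$. It is also admissible if all its times lie in $I_L(Q)$ for some $L$-free tuple $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Pi W^{-1}-T^{-1}\Pi=-T^{-1}(\Pi W-T\Pi)W^{-1}$, and telescoping gives
\[
\|\Pi W^t-T^t\Pi\|\leq|t|\,2^{|t|+1}\eta\qquad(t\in\Z).
\]
The cases $t=\pm1$ give (a) for small $\eta$. We also take $\eta$ so small that this bound is less than $\delta/3$ for $|t|\leq2L$. If the pattern in (b) is non-empty, fix one of its times $n_0$. For $|n-m|\leq L$ and $t=n-n_0$,
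\[
\|x_n-T^tx_{n_0}\|=\|(\Pi W^t-T^t\Pi)W^{n_0}z\|<\delta/3.
\]
So the pattern is contained in $P(x_{n_0})+n_0$, and (b) follows.

In the first case of (c), formula \eqref{eq:orbit} shows that $P'(x,z)\subset P(x-\Pi z)$. In the second case, (b) shows that $P'(x,z)=\bigcup_j(P_j+m_j)$ for some $L$-blocks $P_j$.
\end{proof}

We now construct $Z$, $W$ and $\Pi$. With a view to Section~\ref{sec:chaos} we allow periodic time. Let $G$ be $\Z$ or $\Z/q\Z$, with its usual distance $|g-g'|$. For $Q\in G^k$ the set $I_\ell(Q)\subset\Z$ is defined as before, with distances measured in $G$. A \emph{$D$-schedule} is a non-empty set $\QQ\subset G^k$, invariant under adding the same integer to all entries, such that the entries of each $Q\in\QQ$ are more than $D$ apart. If $G=\Z/q\Z$ we also require $q>D$.

\begin{proposition}\label{prop:key}
Let $T$ be an invertible operator on a Hilbert space $H$ with $\|T^{\pm1}\|<2$, let $v_1,\dots,v_k\in H$ and let $\eps>0$. There are $\lambda<2$ and $L\in\N$ such that for every $\eta>0$ one can find $D\in\N$, $\Gamma>0$ and a finite-dimensional subspace $F\subset H$ with the following property.

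For every $D$-schedule $\QQ\subset G^k$ there are a separable Hilbert space $Z$, an invertible operator $W$ on $Z$ with $\|W^{\pm1}\|\leq\lambda$, and an operator $\Pi:Z\to F$ with $\|\Pi\|\leq\Gamma$ such that:
\begin{enumerate}
\item[(1)] $\|\Pi W-T\Pi\|<\eta$.
\item[(2)] For each $(m_1,\dots,m_k)\in\QQ$ there is $z\in Z$ with $\Pi W^{m_j}z=v_j$ and $\|W^{m_j}z\|<\eps$ for all $j$.
\item[(3)] For each $z\in Z$, either $\|\Pi W^nz\|<\eps$ for all $n\in\Theta(z)$, or $\Theta(z)\subset I_L(Q)$ for some $Q\in\QQ$.
\item[(4)] If $G=\Z/q\Z$, then $Z$ is finite-dimensional and $W^q=I$. If $G=\Z$, then $W$ is $k$-escaping, and it is $1$-escaping when $\QQ$ consists of the translates of one tuple.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The constants.} Fix $1<\kappa<\mu<\lambda<2$ with $\|T^{\pm1}\|\leq\kappa$. Put
\[
\nu=\sum_j\|v_j\|,\qquad c=\frac{2^k}{\mu^2-1},\qquad\theta(\ell)=(k+1)(2\ell+2)^{k^2}\mu^{-\ell}.
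\]
Choose $b\in\N$ so large that
\begin{equation}\label{eq:b}
c\sum_{|n|>b}\Bigl(\frac\mu\lambda\Bigr)^{2|n|}<\eps^2,\qquad
\nu\Bigl((2b+1)\kappa^b\theta(b)+2\mu\sum_{g>b}\Bigl(\frac\kappa\mu\Bigr)^g\Bigr)<\eps,
\end{equation}
and let $L=3b$. Given $\eta$, choose an integer $a>b$ with $5\nu(\kappa/\mu)^a<\eta$. Let $D=2a+2$, and let $F$ be the span of the vectors $T^gv_j$ with $|g|\leq a$. Now let $\QQ$ be a $D$-schedule.

\emph{The space.} For $1\leq j\leq k$ and $g\in\Z$, let $C_{j,g}$ be the set of $Q\in\QQ$ whose $j$-th entry equals $g$ in $G$. A \emph{cylinder} is an intersection of one or more such sets. Singletons are cylinders, and each $Q$ lies in fewer than $2^k$ cylinders. Put
\[
E_{n,\ell}=\{Q\in\QQ:n\in I_\ell(Q)\}.
\]
Its indicator function is $1-\prod_j\bigl(1-\sum_g\mathbf 1_{C_{j,g}}\bigr)$, where $g$ runs over the elements of $G$ within $\ell$ of $n$. So it is a sum of at most $(2\ell+2)^k$ terms $\pm\mathbf 1_C$ with $C$ a cylinder.

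For a finitely supported scalar function $z$ on $\QQ$ and $E\subset\QQ$, write $z(E)=\sum_{Q\in E}z(Q)$. Let $e_Q$ be the indicator function of $\{Q\}$, and let $We_Q=e_{Q-1}$, so that $(W^nz)(E)=z(E+n)$. Define
\[
[z]^2=\sum_{\ell\geq b}\mu^{2\ell}\sum_{C\text{ cylinder}}|z(C\setminus E_{0,\ell})|^2,\qquad
\|z\|^2=\sum_{n\in\Z}\lambda^{-2|n|}[W^nz]^2.
\]
If $d$ is the distance from $0$ to the nearest entry of $Q$, then
\begin{equation}\label{eq:atom}
[e_Q]^2\leq c\mu^{2d},\qquad\text{and}\quad[e_Q]=0\ \text{ if }d\leq b.
\end{equation}
Since $\mu<\lambda$, it follows that $\|\cdot\|$ is a finite Hilbertian seminorm. From the definition we get $\|W^{\pm1}z\|\leq\lambda\|z\|$ and
\begin{equation}\label{eq:basic}
|z(C\setminus E_{n,\ell})|\leq\mu^{-\ell}\|W^nz\|\qquad(C\text{ a cylinder},\ n\in\Z,\ \ell\geq b).
\end{equation}
Entries are more than $D$ apart, so $C_{j,g}$ is disjoint from $E_{g+b+1,b}$, and also from $E_{0,|g|-1}$ if $b<|g|\leq a+1$. Hence \eqref{eq:basic} yields
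\begin{align}
|z(C)|&\leq2^{|g|+b+1}\|z\| &&\text{for every cylinder }C\subset C_{j,g},\label{eq:bounded}\\
|z(C_{j,g})|&\leq\mu^{1-|g|}\|z\| &&\text{for }b<|g|\leq a+1.\label{eq:tail}
\end{align}
By \eqref{eq:bounded}, $\|\cdot\|$ is a norm. Let $Z$ be the completion. The operator $W$ and the functionals $z\mapsto z(C)$ extend to $Z$, and \eqref{eq:basic}--\eqref{eq:tail} remain valid. The definition of the norm embeds $Z$ isometrically in an $\ell^2$-space, with coordinates that are finite linear combinations of these functionals. So the functionals $z\mapsto z(C)$ separate points, and their span is dense in $Z^*$.

\emph{The main estimate.} Let $\ell\geq b$ and $1\leq t\leq k+1$. We claim that
\begin{equation}\label{eq:main}
n_1,\dots,n_t\in\Theta(z)\ \text{ and }\ \bigcap_{s=1}^tE_{n_s,\ell}=\emptyset
\quad\Longrightarrow\quad|z(C)|\leq\theta(\ell)
\end{equation}
for every cylinder $C$. Indeed, $C$ is then the disjoint union of the $t$ sets
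\[
(C\cap E_{n_1,\ell}\cap\dots\cap E_{n_{s-1},\ell})\setminus E_{n_s,\ell},\qquad 1\leq s\leq t.
\]
The indicator function of the set in parentheses is a sum of at most $(2\ell+2)^{k^2}$ terms $\pm\mathbf 1_{C'}$ with $C'$ a cylinder. For each of them $|z(C'\setminus E_{n_s,\ell})|\leq\mu^{-\ell}$ by \eqref{eq:basic}. This proves \eqref{eq:main}.

\emph{The four properties.} Define
\[
\Pi z=\sum_{j=1}^k\sum_{g=-a}^az(C_{j,g})\,T^{-g}v_j.
\]
By \eqref{eq:bounded}, $\|\Pi\|$ has a bound $\Gamma$ that does not depend on $G$ or $\QQ$.

(1) Since $(Wz)(C_{j,g})=z(C_{j,g+1})$, we have
\[
(\Pi W-T\Pi)z=\sum_j\bigl(z(C_{j,a+1})T^{-a}v_j-z(C_{j,-a})T^{a+1}v_j\bigr).
\]
By \eqref{eq:tail} this has norm at most $5\nu(\kappa/\mu)^a\|z\|$.

(2) Take $z=e_Q$ with $Q=(m_1,\dots,m_k)$. The $j$-th entry of $Q-m_j$ is $0$, and the others are more than $D$ away from $0$. So $\Pi W^{m_j}z=v_j$. By \eqref{eq:atom} and the first inequality in \eqref{eq:b}, $\|W^{m_j}z\|<\eps$.

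(3) We may assume that $\Theta(z)\neq\emptyset$. Choose $n_1,\dots,n_t\in\Theta(z)$ more than $2b$ apart in $G$, with $t\leq k+1$ as large as possible. Suppose that the sets $E_{n_s,b}$ have a common element $Q$. Different $n_s$ are within $b$ of different entries of $Q$, so $t\leq k$. By maximality, each element of $\Theta(z)$ is within $2b$ of some $n_s$. Hence $\Theta(z)\subset I_{3b}(Q)$.

If there is no common element, \eqref{eq:main} gives $|(W^nz)(C_{j,g})|=|z(C_{j,g+n})|\leq\theta(b)$ for all $n,j,g$. Let $n\in\Theta(z)$. We use this bound for $|g|\leq b$, and \eqref{eq:tail} applied to $W^nz$ for $b<|g|\leq a$. The second inequality in \eqref{eq:b} then gives $\|\Pi W^nz\|<\eps$.

(4) The assertion for $G=\Z/q\Z$ is clear. Let $G=\Z$. No set $I_\ell(Q)$ contains $k+1$ integers that are more than $2\ell$ apart. If $\QQ$ consists of the translates of a tuple of diameter $d$, then no set $I_\ell(Q)$ contains two integers more than $2\ell+d$ apart. Since $\theta(\ell)\to0$, both escaping properties follow from \eqref{eq:main}.
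\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We run the scheme of Subsection~\ref{sub:scheme} with one more kind of task.
\begin{enumerate}
\item[(T4)] Let $k\geq2$, $v_1,\dots,v_k\in H_s^0$ and $r\in\N$. In the current model, apply Proposition~\ref{prop:key} with $\eps=\min(1/r,\delta/3)$ to get $\lambda$ and $L$. Take $\eta$ from Lemma~\ref{lem:glue}, and then $D$. Let $\QQ$ be the set of all $L$-free tuples in $\Z^k$ whose entries are more than $D$ apart. Pass to the operator \eqref{eq:Tprime}.
\end{enumerate}
By \eqref{eq:free} and Lemma~\ref{lem:filter} we have $\QQ\cap\Z_+^k\in\MM_S^k$. In particular $\QQ$ is a $D$-schedule. Property (3) and Lemma~\ref{lem:glue} show that (T4) produces an extension of the current model.

Let $T$ be the limit operator. Then $S$ is a generic factor of $T$, so $\MM_S^k\subset\MM_T^k$ by Lemma~\ref{lem:down}. Conversely, let $O_1,\dots,O_k\in\UU(H)$. There are $s$, $r$ and $v_1,\dots,v_k\in H_s^0$ such that $O_j$ contains the ball of centre $v_j$ and radius $1/r$. Consider the step at which the corresponding task was performed. For $(m_1,\dots,m_k)\in\QQ$ take $z$ as in (2). By \eqref{eq:orbit},
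\[
T^{m_j}(\Pi z,z)=(v_j,W^{m_j}z)\in O_j\qquad(1\leq j\leq k).
\]
Thus $M_T(O_1,\dots,O_k)$ contains $\QQ\cap\Z_+^k$, so it belongs to $\MM_S^k$.

Finally, $n\in N_T(U,V)$ if and only if $(0,n)\in M_T(U,V)$, and likewise for $S$. So each return set of $T$ contains a return set of $S$ and conversely. This gives the assertions on weak mixing and $\F$-transitivity.
\end{proof}

For minimal systems we can dispense with any mixing assumption on the operator.

\begin{corollary}
A minimal homeomorphism $S$ of a compact metric space with at least two points is a generic factor of a hypercyclic operator on a complex Fr\'echet space if and only if it is weakly mixing.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:A}. If $S$ is not weakly mixing, then a minimal rotation $R$ of a non-trivial compact group is a factor of $S$ \cite{KeRo}. Suppose that $S$ is a generic factor of a hypercyclic operator $T$. Since $T\times R$ is transitive \cite{Sh}, so is $S\times R$ by Lemma~\ref{lem:down}. Then its factor $R\times R$ is transitive, which is false.
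\end{proof}

\section{Factors of chaotic operators}\label{sec:chaos}

We say that a system $(Y,S)$ is \emph{arithmetically recurrent} if for every $U\in\UU(Y)$ there is $q\geq1$ such that
\[
U\cap S^{-q}U\cap\dots\cap S^{-Nq}U\neq\emptyset\qquad\text{for all }N\in\N.
\]
Systems with dense periodic points have this property. For compact $Y$ it is equivalent to having dense small periodic sets in the sense of Huang and Ye \cite{HY05}. For operators it was studied by Cardeccia and Muro \cite{CaMu}.

\begin{theorem}\label{thm:B}
For a system $(Y,S)$ the following are equivalent:
\begin{enumerate}
\item[(1)] $S$ is a generic factor of a chaotic operator on a separable Fr\'echet space;
\item[(2)] $S$ is totally transitive and arithmetically recurrent;
\item[(3)] $S$ is a generic factor of an invertible chaotic operator on $\ell^2$.
\end{enumerate}
If, moreover, $S$ is $K$-mixing for some $2\leq K\leq\infty$, then the operator in (3) can be chosen $K$-mixing. If $S$ is a homeomorphism, the factor map can be chosen to preserve category.
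\end{theorem}

\begin{proof}
Trivially (3) implies (1). If (1) holds, then $S$ is totally transitive by Ansari's theorem and Lemma~\ref{lem:down}. By the same lemma, the period of any periodic vector in $\widehat U$ can serve as $q$. So (2) holds.

Assume (2). We first recall from \cite{HY05} why $S$ is weakly mixing. Let $U,V,U',V'\in\UU(Y)$ and $m\in N_S(U,V)$. Arithmetic recurrence for $U\cap S^{-m}V$ gives $q$ with $m+q\Z_+\subset N_S(U,V)$. Since $S^q$ is transitive, infinitely many elements of $m+q\Z_+$ lie in $N_S(U',V')$.

If no $K$-mixing is assumed, we set $K=1$. All our models will have the following property.
\begin{enumerate}
\item[$(*)$] $H$ is the topological direct sum of closed subspaces $H'$ and $H''$, both invariant under $T^{\pm1}$. The space $H'$ is finite-dimensional and $T^p=I$ on $H'$ for some $p\geq1$. The restriction of $T$ to $H''$ is $k$-escaping for some finite $k\leq K$.
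\end{enumerate}
Each of our extensions is similar to $T\oplus W$. So $(*)$ is preserved if $W$ is periodic on a finite-dimensional space, or $k$-escaping for some finite $k\leq K$. This applies to (T1)--(T3).

If $K\geq2$, we perform the tasks (T4) for $k\leq K$ only. As in the proof of Theorem~\ref{thm:A}, the limit operator then satisfies $\MM_T^k=\MM_S^k$ for these $k$, so it is $K$-mixing. If $K=1$, we perform (T4) for $k=2$, but we let $\QQ$ consist of the translates of a single $L$-free pair $(0,m)$ with $m>D$. Such a pair exists by \eqref{eq:free} and Lemma~\ref{lem:filter}. The limit operator is then transitive. In both cases $(*)$ is preserved, by Proposition~\ref{prop:key}(4). It remains to perform the following tasks while keeping $(*)$.
\begin{enumerate}
\item[(T5)] For $v\in H_s^0$ and $r\in\N$: find an extension with a periodic vector within $1/r$ of $v$.
\end{enumerate}

Let $(H,T)$ be the current model, with $H'$, $H''$, $p$ and $k$ as in $(*)$. Apply Proposition~\ref{prop:key} to the single vector $v$, with $\eps=\min(1/r,\delta/3)$ and with $\eta$ from Lemma~\ref{lem:glue}. This gives $L$, $D$, $\Gamma$ and $F$. Let $R$ be the orthogonal projection of $H$ onto the finite-dimensional space spanned by $F$, $H'$ and the vectors $u_i$. Let $\Gamma'$ be the product of $1+\Gamma+\sum_i\|u_i\|$ and the norm of the projection onto $H''$ along $H'$. We choose a multiple $q>\max(D,2L)$ of $p$ such that:
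\begin{enumerate}
\item[(i)] $\bigcup_{j\in\Z}(P+jq)$ is admissible for every $L$-block $P$;
\item[(ii)] every tuple of at most $k$ distinct multiples of $q$ is $L$-free;
\item[(iii)] if $y\in H''$, the integers $n_0=0,n_1,\dots,n_k$ are at least $q-2L$ apart, and $\|T^{n_j}y\|\leq\Gamma'$ for all $j$, then $\|Ry\|<\delta/3$.
\end{enumerate}
By arithmetic recurrence for the finitely many sets $\Omega(P)$, condition (i) holds for all multiples of a suitable integer. Condition (ii) is trivial if $k=1$. Otherwise it holds for large $q$ by \eqref{eq:free}, since $S$ is $K$-mixing and $k\leq K$. Condition (iii) holds for large $q$ by $(*)$, since $R$ has finite rank.

Take $\QQ=G=\Z/q\Z$ and form the operator $T'$ of \eqref{eq:Tprime}. It satisfies $(*)$. If $z$ is given by Proposition~\ref{prop:key}(2) for $m_1=0$, then $(\Pi z,z)=(v,z)$ is $q$-periodic by \eqref{eq:orbit} and lies within $\eps$ of $v$.

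We have to check that every pattern $P'(x,z)$ is admissible. By Lemma~\ref{lem:glue}(c) we may assume that the second alternative of Proposition~\ref{prop:key}(3) holds. After passing to an iterate, $\Theta(z)$ is then covered by the windows $jq+[-L,L]$, $j\in\Z$. If the times of $P'(x,z)$ lie in at most $k$ windows, we conclude by (ii) and Lemma~\ref{lem:glue}(c).

Suppose that they meet at least $k+1$ windows. Write $x-\Pi z=y'+y''$ with $y'\in H'$ and $y''\in H''$. At each time $n$ of $P'(x,z)$ we have
\[
\|T^n(y'+y'')\|=\|x_n-\Pi W^nz\|\leq1+\Gamma+\sum_i\|u_i\|,
\]
and hence $\|T^ny''\|\leq\Gamma'$. Each such time is one of $k+1$ such times lying in different windows. So (iii), applied to $T^ny''$, gives $\|RT^ny''\|<\delta/3$.

Now consider the vector $(x-y'',z)$. Its orbit is $(x'_n,W^nz)$, where
\[
x'_n=x_n-T^ny''=T^ny'+\Pi W^nz.
\]
This orbit is $q$-periodic, and $x'_n$ lies in the range of $R$. If the mark $u_i$ contributes to $P'(x,z)$ at time $n$, then
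\[
\|x'_n-u_i\|=\|R(x_n-u_i)-RT^ny''\|<\rho_i+2\delta/3.
\]
By periodicity, $P'(x,z)\subset\bigcup_j(P+jq)$, where $P$ is the pattern of Lemma~\ref{lem:glue}(b) for the vector $(x-y'',z)$ and $m=0$. Since $P$ is an $L$-block, (i) shows that $P'(x,z)$ is admissible.
\end{proof}

\begin{corollary}\label{cor:devaney}
A system with dense periodic points is a generic factor of a hypercyclic operator on a Fr\'echet space if and only if it is totally transitive. In that case it is a generic factor of a chaotic operator on $\ell^2$.
\end{corollary}

\begin{proof}
Necessity follows from Ansari's theorem and Lemma~\ref{lem:down}, and the rest from Theorem~\ref{thm:B}.
\end{proof}

\section{Operators on arbitrary Banach spaces}\label{sec:banach}

Ansari \cite{An2} and Bernal \cite{Be} obtained hypercyclic operators on all separable infinite-dimensional Banach spaces from Salas' perturbations of the identity by weighted shifts \cite{Sa}. We use the adjoints of such perturbations as building blocks.

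\begin{theorem}\label{thm:C}
Let $X$ be a separable infinite-dimensional Banach space. A system $(Y,S)$ is weakly mixing if and only if it is a generic factor of an operator on $X$ that satisfies the Hypercyclicity Criterion. The operator can be chosen to be an invertible compact perturbation of the identity. If $S$ is a homeomorphism, the factor map can be chosen to preserve category.
\end{theorem}

We write $\|\cdot\|_1$ for the trace norm. For $\beta>1$ and $0<\sigma<1/2$, define $J$ on $\ell^2(\Z_+)$ by $Je_n=\sigma(n+1)^{-\beta}e_{n+1}$. Then $\|J^n\|\leq(n!)^{-\beta}$, and $\|J\|_1\to0$ as $\sigma\to0$. Let $Z_0$ be $\ell^2(\Z_+)$ or the orthogonal sum of two copies of it, and let $W_0$ act as $I+J$ on each copy. Note that $\|W_0^{\pm1}\|<2$.

\begin{lemma}\label{lem:interp}
Let $\Xi$ be a trace class operator from $Z_0$ to a Hilbert space, let $t\in\N$ and let $\tau>0$. There is $\ell$ such that for all integers $n_1,\dots,n_t$ of modulus greater than $\ell$ there is an operator $\Xi'$ with
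\[
\|\Xi'-\Xi\|_1<\tau\quad\text{and}\quad\|\Xi'W_0^{n_s}\|_1<\tau\quad(1\leq s\leq t).
\]
Consequently, if $a=\sum_sW_0^{n_s}a_s$ and all the vectors $a,a_s$ have norm at most $1$, then $\|\Xi a\|<(t+1)\tau$. In particular $W_0$ is $1$-escaping.
\end{lemma}

\begin{proof}
By linearity and approximation, it suffices to treat a finitely supported functional $\Xi$ on $\ell^2(\Z_+)$. For a polynomial $f$ let $\Delta f=f(\cdot+1)-f$, and define the functional $\varphi_f$ by $\varphi_f(J^ne_0)=\Delta^nf(0)$, $n\geq0$. Every finitely supported functional has this form. We have $\varphi_fJ=\varphi_{\Delta f}$, and hence $\varphi_fW_0^n=\varphi_{f(\cdot+n)}$ for $n\in\Z$.

Let $\Xi=\varphi_f$, and let $d\geq1$ be at least the degree of $f$. Order the integers so that $|n_1|\leq\dots\leq|n_t|$, and put
\[
g(\xi)=f(\xi)\prod_{s=1}^t(1-\xi/n_s)^{2^sd}.
\]
Fix $\xi$ and let $|n_1|\to\infty$. Then $g(\xi)\to f(\xi)$. In $g(\xi+n_s)$, the factors with index greater than $s$ are bounded, and the factor with index $s$ is $O(|n_s|^{-2^sd})$. The product of $f(\xi+n_s)$ and the remaining factors is $O(|n_s|^{(2^s-1)d})$. Thus $g(\xi+n_s)\to0$. The degree of $g$ is bounded, so these pointwise limits imply $\|\varphi_g-\varphi_f\|\to0$ and $\|\varphi_gW_0^{n_s}\|\to0$. We take $\Xi'=\varphi_g$.

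The consequence follows from $\Xi a=(\Xi-\Xi')a+\sum_s\Xi'W_0^{n_s}a_s$. The escaping property is the case $t=1$, applied to $z=W_0^{-n}(W_0^nz)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A generic factor of a weakly mixing operator is weakly mixing by Lemma~\ref{lem:down}. Conversely, let $S$ be weakly mixing. We first construct an operator on Hilbert space, using models with the following property.
\begin{enumerate}
\item[$(**)$] The operator $A=T-I$ satisfies $\|A\|_1<1/2$ and $\sup_n(n!)^\gamma\|A^n\|<\infty$ for some $\gamma>1$. Each mark comes with a vector $h_i$ such that $u_i=Ah_i$.
\end{enumerate}
At each step we take $1<\beta<\gamma$, and $\sigma$ so small that $\|A\|_1+4\|J\|_1<1/2$.

\emph{Marks.} In (T1)--(T3) we apply Lemma~\ref{lem:mark} to $W=W_0$ on $\ell^2(\Z_+)$, with $v=Ah$ and $e=Je'$. Here $e'=e_0/r$, with $r=1$ in (T2). The vector $h$ runs through $H_s^0$ in (T1), it is $0$ in (T2), and it is $h_i$ in (T3). The new mark is the image of $h+e'$ under $A\oplus J$, and $(**)$ is preserved. In the limit, conditions (b) and (c) of Lemma~\ref{lem:factor} hold with $h_i$ in place of $p_i$, and so does (d) when $S$ is a homeomorphism.

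\emph{Weak mixing.} We replace (T4) by the following task.
\begin{enumerate}
\item[(T6)] For $v_1,v_2,v_1',v_2'\in H_s^0$ and $r\in\N$: find an extension, an integer $m>0$ and vectors $w,w'$ such that $w$, $T'^{\,m}w$, $w'$ and $T'^{\,m}w'$ are within $2/r$ of $v_1$, $v_2$, $v_1'$ and $v_2'$, respectively.
\end{enumerate}
Let $\eps=\min(1/r,\delta/3)$, and let $Z_0$ be the sum of two copies of $\ell^2(\Z_+)$. For $j=1,2$ define $\Pi_j:Z_0\to H$ by
\[
\Pi_j(e_n,0)=\frac{(n!)^\beta}{\eps\sigma^n}A^nv_j,\qquad\Pi_j(0,e_n)=\frac{(n!)^\beta}{\eps\sigma^n}A^nv_j'.
\]
These operators are of trace class because $\beta<\gamma$, and $\Pi_jW_0=T\Pi_j$. By Lemma~\ref{lem:interp} there is $L$ such that, for $j=1,2$,
\begin{equation}\label{eq:three}
a=\sum_{s=1}^3W_0^{n_s}a_s,\quad\|a\|,\|a_s\|\leq1,\quad|n_s|>L\quad\Longrightarrow\quad\|\Pi_ja\|<\frac\eps4.
\end{equation}
Take $\eta$ from Lemma~\ref{lem:glue} for this $L$ and $\lambda=\max\|W_0^{\pm1}\|$. Choose $0<\tau<\min(\eps/4,\eta/8)$ with $\|A\|_1+4\|J\|_1+8\tau<1/2$. For every large $m$, Lemma~\ref{lem:interp} gives operators $\Xi_1,\Xi_2$ such that $\Xi_1-\Pi_1$, $\Xi_2-\Pi_2$, $\Xi_1W_0^m$ and $\Xi_2W_0^{-m}$ all have trace norm less than $\tau/2$. Then $\Pi=\Xi_1+\Xi_2W_0^{-m}$ satisfies
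\begin{equation}\label{eq:Pi}
\|\Pi-\Pi_1\|_1<\tau,\qquad\|\Pi W_0^m-\Pi_2\|_1<\tau.
\end{equation}
By \eqref{eq:free} and Lemma~\ref{lem:filter} we can fix such an $m>L$ for which $(0,m)$ is $L$-free.

Let $Z$ be the space $Z_0$ with the equivalent Hilbert norm
\[
\|z\|_Z^2=\min\{\|a\|^2+\|b\|^2:z=a+W_0^mb\},
\]
and let $W$ be $W_0$ acting on $Z$. The map $\Lambda(a,b)=a+W_0^mb$ is a coisometry from $Z_0\oplus Z_0$ onto $Z$, and $W\Lambda=\Lambda(W_0\oplus W_0)$. Hence $\|W^{\pm1}\|\leq\lambda$, $\|W-I\|_1\leq4\|J\|_1$ and $\|(W-I)^n\|\leq(n!)^{-\beta}$. By \eqref{eq:Pi}, the operator $\Pi\Lambda$ is within $2\tau$ in trace norm of $(a,b)\mapsto\Pi_1a+\Pi_2b$, and the latter intertwines $W_0\oplus W_0$ with $T$. Therefore $\|\Pi W-T\Pi\|_1\leq8\tau$ on $Z$. So the operator $T'$ of \eqref{eq:Tprime}, which is similar to $T\oplus W$, satisfies $(**)$ with exponent $\beta$.

Next we verify (M2) by means of Lemma~\ref{lem:glue}(c). Let $z\in Z$, and suppose that $\|\Pi W^nz\|\geq\eps$ for some $n\in\Theta(z)$. Passing to an iterate, we may assume that this happens for $n=0$. Write $z=a+W_0^mb$ with $\|a\|,\|b\|\leq1$. By \eqref{eq:Pi}, either $\|\Pi_1a\|\geq\eps/4$ or $\|\Pi_2b\|\geq\eps/4$. For any $n\in\Theta(z)$ there are $a',b'$ of norm at most $1$ with
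\[
a+W_0^mb=W_0^{-n}a'+W_0^{m-n}b'.
\]
In the first case we solve for $a$, and \eqref{eq:three} shows that $|n|\leq L$ or $|n-m|\leq L$. In the second case we solve for $b$, and get $|n|\leq L$ or $|n+m|\leq L$. So $\Theta(z)\subset I_L(Q)$, where $Q$ is one of the $L$-free pairs $(0,m)$ and $(-m,0)$. Thus $T'$ defines an extension.

For $z=(\eps e_0,0)$ we have $\|z\|_Z\leq\eps$, $\|W^mz\|_Z\leq\eps$ and $\Pi_jz=v_j$. By \eqref{eq:Pi} and \eqref{eq:orbit}, the vector $w=(\Pi z,z)$ is as required in (T6). In the same way $z=(0,\eps e_0)$ gives $w'$.

\emph{Transfer to $X$.} The limit operator $T$ on $H$ is weakly mixing by (T6). The operator $A=T-I$ is a strong limit of operators of trace norm less than $1/2$, so it is of trace class. It has dense range since $T$ is hypercyclic. Hence $A=\sum_{n\geq1}s_n\langle\cdot,a_n\rangle b_n$, with infinite orthonormal sequences $(a_n)$ and $(b_n)$, $s_n>0$ and $\sum s_n<\infty$.

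By the theorem of Ovsepian and Pe\l czy\'nski \cite{OvPe} there is a biorthogonal system $(x_n,f_n)$ in $X\times X^*$ such that both sequences are bounded and the $x_n$ span a dense subspace. Define compact operators $\Phi:H\to X$ and $\Psi:X\to H$ by
\[
\Phi h=\sum_n\sqrt{s_n}\,\langle h,a_n\rangle x_n,\qquad\Psi x=\sum_n\sqrt{s_n}\,f_n(x)b_n.
\]
Then $\Psi\Phi=A$, and $\Phi$ has dense range. The operator $T_X=I+\Phi\Psi$ has inverse $I-\Phi T^{-1}\Psi$ and satisfies
\[
T_X\Phi=\Phi T,\qquad\Psi T_X=T\Psi.
\]
By the first identity $T_X$ is weakly mixing, so it satisfies the Hypercyclicity Criterion \cite{BePe}. Put $p_i=\Phi h_i$ and $B_i=\{x\in X:\|\Psi x-u_i\|<\rho_i\}$. We have $p_i\in B_i$ because $\Psi p_i=u_i$. By the second identity, condition (a) of Lemma~\ref{lem:factor} passes from $T$ to $T_X$. The remaining conditions pass from $(h_i)$ to $(p_i)$, since $\Phi$ is continuous and has dense range. That lemma completes the proof.
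\end{proof}

\section{Consequences for return sets}\label{sec:appl}

We now apply the theorems to subshifts, that is, closed shift-invariant sets of bilateral sequences over a finite alphabet, with $S$ the left shift. For a word $w$ we denote by $[w]$ the set of sequences in the subshift in which $w$ occurs starting at position $0$. All our subshifts are closed under replacing letters by $0$, so their finitely supported elements are dense. We write $N_T(x,V)=\{n\in\Z_+:T^nx\in V\}$.

The first application shows that $k$-mixing implies no recurrence at all along sparse configurations of $k+1$ times. The case $k=2$, $F_j=\{0,j,2j\}$ recovers Puig's theorem \cite{Pu} that $(T,T^2)$ need not be disjoint transitive when $T$ is mixing.

\begin{proposition}
Let $k\geq2$, and let $F_1,F_2,\dots$ be subsets of $\Z_+$ with $k+1$ elements each, whose smallest gaps tend to infinity. There are an invertible $k$-mixing operator $T$ on $\ell^2$ and $V\in\UU(\ell^2)$ such that no set $N_T(x,V)$ contains a translate of any $F_j$.
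\end{proposition}

\begin{proof}
Let $Y\subset\{0,1\}^\Z$ consist of the sequences whose support contains no translate of any $F_j$. Take $k$ elements of $Y$ supported in $[-s,s]$, and place these blocks far apart. If the resulting support contained a translate of $F_j$, two of its points would lie in one block. Then $F_j$ would have a gap of at most $2s$, which leaves finitely many $j$. If the blocks are far enough apart, the whole translate would therefore lie in one block, which is impossible. So $S$ is $k$-mixing. Apply Theorem~\ref{thm:A} and Lemma~\ref{lem:down}, with $V=\widehat{[1]}$.
\end{proof}

Next we determine exactly how much transitivity is implied by chaos. We give $\Z$ the profinite topology, in which the residue classes form a base. Let $\mathcal O$ be the family of those subsets of $\Z_+$ that contain $O\cap\Z_+$ for some dense open set $O\subset\Z$.

\begin{theorem}\label{thm:families}
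For a family $\F$ the following are equivalent:
\begin{enumerate}
\item[(1)] every chaotic operator on a separable Fr\'echet space is $\F$-transitive;
\item[(2)] every invertible chaotic operator on $\ell^2$ is $\F$-transitive;
\item[(3)] $\mathcal O\subset\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). To see that (3) implies (1), let $T$ be chaotic and $n\in N_T(U,V)$. The set $U\cap T^{-n}V$ contains a vector of some period $q$, so $(n+q\Z)\cap\Z_+\subset N_T(U,V)$. Thus $N_T(U,V)=O\cap\Z_+$ for an open set $O$. By Ansari's theorem $N_T(U,V)$ meets every residue class, so $O$ is dense.

Assume (2), and let $O\subset\Z$ be open and dense. Put
\[
Y=\{y\in\{0,\mathsf a,\mathsf b\}^\Z:\ n-m\in O\text{ whenever }y_m=\mathsf a\text{ and }y_n=\mathsf b\}.
\]
Let $y,y'\in Y$ be supported in $[-s,s]$. Since $O$ is open, there is $q>2s$ with $d+q\Z\subset O$ for all $d\in O\cap[-2s,2s]$. Repeating the block $y|_{[-s,s]}$ with period $q$, with zeros in between, gives an element of $Y$. So periodic points are dense.

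The integers $t$ such that $d+t\in O$ and $d-t\in O$ for all $|d|\leq2s$ form a dense open set. It contains arbitrarily large multiples of any given positive integer. For each such $t>2s$, placing the block of $y$ at $0$ and that of $y'$ at $t$ gives an element of $Y$. So $S$ is totally transitive.

We have $N_S([\mathsf a],[\mathsf b])\subset O$. By Theorem~\ref{thm:B} and Lemma~\ref{lem:down}, some invertible chaotic operator on $\ell^2$ has a return set contained in $O$. Hence $O\cap\Z_+\in\F$.
\end{proof}

\subsection{Reiterative and upper frequent hypercyclicity}

An operator is \emph{reiteratively} (respectively \emph{upper frequently}) \emph{hypercyclic} if there is a vector $x$ such that $N_T(x,V)$ has positive upper Banach density (respectively positive upper density) for every non-empty open set $V$. Chaotic operators are reiteratively hypercyclic \cite{Me}. As in \cite{BMPP}, $\overline{\mathcal D}_1$ denotes the family of sets of upper density $1$. The family $\mathcal{IP}^*$ consists of the sets that meet the set of finite sums of every infinite sequence in $\N$. Its subfamily $\Delta^*$ consists of the sets that meet the set of positive differences of every infinite subset of $\N$.

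\begin{corollary}\label{cor:question}
There is a chaotic, hence reiteratively hypercyclic, operator on $\ell^2$ which is not $\F$-transitive for any of the families $\Delta^*$, $\mathcal{IP}^*$ and $\overline{\mathcal D}_1$.
\end{corollary}

\begin{proof}
The set $O=\bigcup_{j\geq1}(10^j\Z-\{1,\dots,j\})$ is open, and it is dense because it contains all negative integers. For every $N$ it has at most $N\sum_jj10^{-j}<N/8$ elements in $[0,N)$. Each non-negative element of $O$ has a decimal digit equal to $9$, so $O$ contains no sum of distinct powers of $10$. The proof of Theorem~\ref{thm:families} gives a chaotic operator with a return set contained in $O$.
\end{proof}

This answers the last question of \cite{BMPP}. A negative answer to that question alone can also be deduced from the uniformly rigid ergodic operators of Eisner and Grivaux \cite{EiGr}. Corollary~\ref{cor:question} shows in addition that, among the transitivity properties in the hierarchy of \cite{BMPP}, chaos implies only topological ergodicity and its consequences.

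Finally we recover the theorem of Menet \cite{Me} and its mixing version from \cite{GMM}, now with mixing of all orders.

\begin{proposition}
There is an invertible chaotic $\infty$-mixing operator on $\ell^2$ which is not upper frequently hypercyclic.
\end{proposition}

\begin{proof}
Let $Y\subset\{0,\mathsf a,\mathsf b\}^\Z$ be defined by the following rule, for all $r,n\geq1$: if the word $\mathsf a^r$ starts at position $m$, then $[m,m+n)$ carries at most $n/r+\sqrt n$ letters $\mathsf b$.

Take $k$ elements of $Y$ supported in $[-s,s]$, and place these blocks far apart. The rule needs to be checked only when $[m,m+n)$ meets two blocks, and then $\sqrt n\geq k(2s+1)$ if the blocks are far enough apart. So $S$ is $\infty$-mixing.

Now repeat one block with period $q\geq5(2s+1)^2$. An interval $[m,m+n)$ that starts in one block and meets another has $n\geq q/2$, so it meets at most $n/q+2\leq5n/q$ blocks. It therefore carries at most $n/(2s+1)$ letters $\mathsf b$, while $r\leq2s+1$. So periodic points are dense.

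Let $T$ be given by Theorem~\ref{thm:B} with $K=\infty$, and let $x$ be a hypercyclic vector for $T$. For each $r$ there is $m$ with $T^mx\in\widehat{[\mathsf a^r]}$. By Lemma~\ref{lem:down}, the set $N_T(x,\widehat{[\mathsf b]})$ has at most $n/r+\sqrt n$ elements in $[m,m+n)$ for every $n$. Since $r$ is arbitrary, it has density zero.
\end{proof}

Our method needs weak mixing, and it produces no orbits with visits of positive density to every open set. This leaves the following problems open.

\begin{question}
Which systems are generic factors of hypercyclic operators? By \cite{RoRe}, they are not all weakly mixing.
\end{question}

\begin{question}
Which systems are generic factors of frequently hypercyclic operators, and which of reiteratively hypercyclic operators?
\end{question}

\begin{question}
Can the equalities $\MM_T^k=\MM_S^k$ of Theorem~\ref{thm:A} always be achieved in Theorem~\ref{thm:B}, or in Theorem~\ref{thm:C}?
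\end{question}

\end{document}
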